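\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of shock selection by the dissipation ratio\\ in the chemical flooding model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakharev, Enin, Petrova and Rastegaev proved that, in chemical flooding with a non-monotone flow function, each value of the dissipation ratio selects exactly one concentration shock, whose velocity is a continuous monotone function of the ratio. We give a short proof that needs neither a classification of phase portraits nor invariant manifolds. Existence is obtained by shooting between the two Riemann states in a regular scalar equation. Uniqueness, monotonicity and continuity follow from one inequality.
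\end{abstract}

\section{Introduction}

We consider the conservation laws ($x\in\mathbb R$, $t>0$)
\begin{equation}\label{eq:system}
\begin{cases}
s_t+f(s,c)_x=0,\\
(cs+a(c))_t+(cf(s,c))_x=0,
\end{cases}
\end{equation}
with the Riemann data
\begin{equation}\label{eq:data}
(s,c)(x,0)=\begin{cases}(1,1),&x\le0,\\ (0,0),&x>0.\end{cases}
\end{equation}
They model the injection of a chemical solution into an oil reservoir. The unknowns $s,c\in[0,1]$ are the water saturation and the concentration of the chemical, $f$ is the fractional flow of water, and $a$ is the adsorption isotherm. Shocks are selected by the travelling waves of the system
\begin{equation}\label{eq:diss}
\begin{cases}
s_t+f(s,c)_x=\varepsilon_c(A(s,c)s_x)_x,\\
(cs+\alpha)_t+(cf(s,c))_x=\varepsilon_c(cA(s,c)s_x)_x,\\
\varepsilon_r\alpha_t=a(c)-\alpha,
\end{cases}
\end{equation}
which accounts for capillarity and for the relaxation of the adsorbed amount $\alpha$. The parameters $\varepsilon_c,\varepsilon_r$ tend to zero with a fixed ratio $\kappa=\varepsilon_r/\varepsilon_c$.

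For $f$ monotone in $c$, the Riemann problem was solved by Johansen \& Winther~\cite{JW}. Entov \& Kerimov~\cite{EK} and Shen~\cite{Shen} observed that without monotonicity the limit can depend on the ratio of the small parameters. Bakharev, Enin, Petrova \& Rastegaev~\cite{BEPR} proved this for \eqref{eq:diss}; their result is Theorem~\ref{thm} below. Petrova \& Rastegaev~\cite{PR} later used the analysis of \cite{BEPR} to treat general Riemann data.

The proof in \cite{BEPR} sorts the phase portraits of the travelling wave system into ten types and studies how two separatrices depend on the parameters. It finds $\kappa$ as a function of the velocity $v$, examines three degenerate portraits at the ends of the range of $v$, and inverts the function.

Here we fix $\kappa$ and find $v$ directly. Along a travelling wave, $s(c)$ solves a scalar equation that degenerates at $c=0$ and $c=1$. We remove the degeneracy and take the Riemann data themselves, $s(0)=0$ and $s(1)=1$, as boundary conditions. The intermediate value theorem supplies $v$. When the degeneracy is restored, boundary layers take the place of the two saturation waves, and what is left between them is the required shock. Thus we never need to know the types of the critical points. Uniqueness, monotonicity and continuity then come from one implication between any two such shocks: if $v_1<v_2$, then $\kappa_1v_1^2>\kappa_2v_2^2$.

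Several ingredients are borrowed, although all are proved below. The travelling wave system is derived as in \cite[Section~4.1]{BEPR}, and Lemma~\ref{lm:path} is a version of \cite[Proposition~3(D)]{BEPR}. Comparing slopes where two trajectories cross is a classical device for fronts (see e.g.~\cite{FM}). It is applied to this model in \cite[Lemmas~3, 4]{BEPR} and \cite[Lemma~2]{PR}, and Lemma~\ref{lm:compare} is a quantitative form of it. Approximating a front by regular boundary value problems with unknown velocity is familiar from combustion theory~\cite{BNS}.

Section~\ref{sec:problem} fixes the assumptions and terminology, and Section~\ref{sec:result} states the theorem. The scalar equation is derived in Section~\ref{sec:waves} and the theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:discussion} contains complements that the proof does not use.

\section{Problem statement}\label{sec:problem}

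\subsection{Assumptions on the functions}

As in \cite{BEPR}, we assume the following.
\begin{itemize}
\item[(F1)] $f\in C^2([0,1]^2)$, $f(0,c)=0$ and $f(1,c)=1$.
\item[(F2)] $f_s>0$ for $0<s<1$, and $f_s(0,c)=f_s(1,c)=0$.
\item[(F3)] For each $c\in[0,1]$ there is $s^I(c)\in(0,1)$ such that $f_{ss}(\cdot,c)$ is positive on $(0,s^I(c))$ and negative on $(s^I(c),1)$.
\item[(F4)] For each $s\in(0,1)$ there is $c^*(s)\in(0,1)$ such that $f_c(s,\cdot)$ is negative on $(0,c^*(s))$ and positive on $(c^*(s),1)$.
\item[(A)] $a\in C^2[0,1]$, $a(0)=0$, and $a'>0>a''$ on $(0,1)$.
\end{itemize}
The coefficient $A$ is positive and continuous on $[0,1]^2$. Its regularity is left implicit in \cite{BEPR}, where the proof uses Lipschitz continuity.

\subsection{Waves in the Riemann problem}

A \emph{$c$-shock} from $u^-=(s^-,1)$ to $u^+=(s^+,0)$ with velocity $v$ is a jump that satisfies the Rankine--Hugoniot conditions $v[s]=[f]$ and $v[cs+a(c)]=[cf]$. With $d_1=a(1)>0$, these are equivalent to
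\begin{equation}\label{eq:RH}
f(u^\pm)=v(s^\pm+d_1).
\end{equation}

An \emph{$s$-wave} is the entropy solution of a Riemann problem for $s_t+f(s,c)_x=0$ with constant $c$. If the left value $s_l$ exceeds the right value $s_r$, the speeds in the wave are the slopes of the least concave majorant of $f(\cdot,c)$ on $[s_r,s_l]$. The solution of \eqref{eq:system}--\eqref{eq:data} is sought in the form (see \cite{JW,BEPR})
\begin{equation}\label{eq:sequence}
(1,1)\xrightarrow{\ s\ }u^-\xrightarrow{c\text{-shock}}u^+\xrightarrow{\ s\ }(0,0).
\end{equation}

\begin{definition}
The $c$-shock is \emph{compatible by speeds} in \eqref{eq:sequence} if all speeds in the first $s$-wave are at most $v$ and all speeds in the second are at least $v$. An absent $s$-wave imposes no condition.
\end{definition}

\begin{definition}
The $c$-shock is \emph{admissible} if \eqref{eq:diss} has a classical solution that depends only on $\xi=(x-vt)/\varepsilon_c$ and for which $(s,c,\alpha)$ tends to $(s^-,1,a(1))$ as $\xi\to-\infty$ and to $(s^+,0,0)$ as $\xi\to+\infty$.
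\end{definition}

\section{Formulation of the main result}\label{sec:result}

Put
\[
\varphi(s,c)=\frac{f(s,c)}{s+d_1},\qquad
v_{\min}=\min_{c}\max_{s}\varphi(s,c),\qquad
v_{\max}=\max_{0\le p\le q\le1}\min\{\varphi(p,0),\varphi(q,1)\}.
\]

\begin{theorem}\label{thm}
Assume (F1)--(F4) and (A). Then $0<v_{\min}<v_{\max}<\infty$. For each $\kappa\in(0,\infty)$ there is exactly one triple $(s^-,s^+,v)\in[0,1]^2\times\mathbb R$ that defines an admissible $c$-shock compatible by speeds in \eqref{eq:sequence}. Its velocity $v(\kappa)$ lies in $[v_{\min},v_{\max}]$ and satisfies
\begin{equation}\label{eq:modulus}
1\le\frac{v(\kappa)}{v(\kappa')}<\sqrt{\frac{\kappa'}{\kappa}}\qquad\text{for }\kappa<\kappa'.
\end{equation}
In particular, $v$ is non-increasing and continuous. Finally, $v(\kappa)\to v_{\min}$ as $\kappa\to\infty$, and $v(\kappa)\to v_{\max}$ as $\kappa\to0$.
\end{theorem}

\begin{remark}
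This is \cite[Theorem~1]{BEPR} with the estimate \eqref{eq:modulus} added. The limiting velocities are the same as there. Indeed, $v_{\min}$ is the least slope of a tangent from $(-d_1,0)$ that touches one of the graphs of $f(\cdot,c)$ from above. By property (P1) below, a velocity $v>v_{\min}$ is less than $v_{\max}$ exactly when $\varphi(\cdot,0)=v$ and $\varphi(\cdot,1)=v$ have two roots each, and the smaller root of the first equation is less than the larger root of the second. This is the portrait called Type~II in \cite{BEPR}.
\end{remark}

\section{Scalar equation for travelling wave solutions}\label{sec:waves}

\subsection{Derivation of the equation}

Let
\[
g(c)=a(c)-d_1c,\qquad D(s,c)=\frac{A(s,c)\,g(c)}{d_1(s+d_1)},\qquad v_0=\frac1{1+d_1}.
\]
By (A), $g$ is Lipschitz, positive on $(0,1)$ and zero at both ends. Hence $0<D\le \mathrm{const}\cdot c(1-c)$ for $0<c<1$. Note also that $\varphi(0,c)=0$, $\varphi(1,c)=v_0$, and $\varphi>0$ for $s>0$.

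\begin{definition}
A \emph{profile} for $(\kappa,v)$ is a continuous function $s\colon[0,1]\to[0,1]$, of class $C^1$ on $(0,1)$, such that
\begin{gather}
D(s,c)\,s'=\kappa v\bigl(v-\varphi(s,c)\bigr)\qquad\text{for }0<c<1,\label{eq:ode}\\
\varphi(\cdot,0)\le v\ \text{ on }[0,s(0)],\qquad \varphi(\cdot,1)\le v\ \text{ on }[s(1),1].\label{eq:bc}
\end{gather}
\end{definition}

Condition \eqref{eq:bc} gives $v\ge\varphi(1,1)=v_0>0$. Every profile also satisfies
\begin{equation}\label{eq:ends}
\varphi(s(0),0)=v=\varphi(s(1),1).
\end{equation}
Otherwise, near an endpoint, $s'$ would have constant sign and $|s'|\ge \mathrm{const}/(c(1-c))$ with a positive constant, so $s$ would be unbounded.

\begin{proposition}\label{prop:reduction}
A triple $(s^-,s^+,v)$ defines an admissible $c$-shock compatible by speeds if and only if there is a profile for $(\kappa,v)$ with $s(0)=s^+$ and $s(1)=s^-$.
\end{proposition}

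\begin{proof}
By \eqref{eq:ends}, either statement implies \eqref{eq:RH}, so we may assume \eqref{eq:RH}. The largest speed in the first $s$-wave is the slope of the concave majorant at $s^-$. It is at most $v$ exactly when $f(\cdot,1)$ on $[s^-,1]$ does not exceed the line of slope $v$ through $(s^-,f(u^-))$. This line is $r\mapsto v(r+d_1)$. Likewise, the speeds in the second $s$-wave are at least $v$ exactly when $f(\cdot,0)$ on $[0,s^+]$ does not exceed the same line. So compatibility is equivalent to \eqref{eq:bc}, and we may assume $v>0$.

For a travelling wave, the first two equations of \eqref{eq:diss} integrate to
\[
f-vs-As_\xi=K_1,\qquad K_1c-v\alpha=K_2.
\]
The limits at $\pm\infty$ give $K_2=0$ and $K_1=vd_1$. Hence \eqref{eq:diss} becomes
\begin{equation}\label{eq:dyn}
\alpha=d_1c,\qquad As_\xi=(s+d_1)(\varphi-v),\qquad \kappa vd_1\,c_\xi=-g(c).
\end{equation}
By the properties of $g$, the non-constant solutions of the last equation are decreasing diffeomorphisms of $\mathbb R$ onto $(0,1)$. Taking $c$ as the independent variable gives \eqref{eq:ode}. Conversely, a profile composed with such a solution $c(\xi)$ solves \eqref{eq:dyn}, and hence \eqref{eq:diss}, with the required limits.
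\end{proof}

\subsection{Properties of the function $\varphi$}

\begin{proposition}\label{prop:phi}
The function $\varphi$ has the following properties.
\begin{itemize}
\item[(P1)] For each $c$ there is $m(c)\in(0,1)$ such that $\varphi(\cdot,c)$ strictly increases on $[0,m(c)]$ and strictly decreases on $[m(c),1]$.
\item[(P2)] For each $(r,c_0)\in[0,1]^2$ we have $\varphi(r,\cdot)\ge\varphi(r,c_0)$ on all of $[0,c_0]$ or on all of $[c_0,1]$.
\item[(P3)] There is $(\bar s,\bar c)\in(0,1)^2$ with $\varphi(s,\bar c)\le v_{\min}\le\varphi(\bar s,c)$ for all $s,c$. Moreover, $v_0<v_{\min}<v_{\max}$.
\end{itemize}
\end{proposition}

\begin{proof}
The derivative $\varphi_s$ has the sign of $N=(s+d_1)f_s-f$, and $N_s=(s+d_1)f_{ss}$. So $N$ first increases from $N(0,c)=0$ and then decreases to $N(1,c)=-1$. This gives (P1). Property (P2) follows from (F4) for $0<r<1$ and from (F1) for $r=0,1$.

The functions $m$ and $c^*$ are continuous, being unique extremum points of a continuous function over a compact interval. Hence $c^*\circ m\colon[0,1]\to(0,1)$ has a fixed point $\bar c$. With $\bar s=m(\bar c)$ we get $\varphi(s,\bar c)\le\varphi(\bar s,\bar c)\le\varphi(\bar s,c)$ for all $s,c$, so $\varphi(\bar s,\bar c)=v_{\min}$. The first inequality is strict at $s=1$, so $v_0<v_{\min}$. The second is strict at $c=0,1$, so the choice $p=q=\bar s$ shows that $v_{\min}<v_{\max}$.
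\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Given a profile, let $\Gamma$ be the path in the $(s,c)$-square that runs from $(0,0)$ along the side $c=0$ to $(s(0),0)$, follows the graph of the profile to $(s(1),1)$, and continues along the side $c=1$ to $(1,1)$.

\begin{lemma}\label{lm:path}
For every profile, $\varphi\le v$ on $\Gamma$, and hence $s'\ge0$. The same holds if $D$ in \eqref{eq:ode} is replaced by any function that is positive for $0<c<1$.
\end{lemma}

\begin{proof}
On the two straight parts of $\Gamma$ this is \eqref{eq:bc}. Suppose that $\varphi(r,c_0)>v$, where $r=s(c_0)$ and $0<c_0<1$. By (P2), $\varphi(r,\cdot)>v$ on $[0,c_0]$ or on $[c_0,1]$. At points of that interval with $0<c<1$ and $s(c)=r$ we have $s'<0$, so the level $r$ can only be crossed downwards there. Thus $s(0)\ge r$ in the first case and $s(1)\le r$ in the second. Either conclusion contradicts \eqref{eq:bc}.
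\end{proof}

\begin{lemma}\label{lm:exist}
For every $\kappa>0$ there is $v$ such that $(\kappa,v)$ has a profile.
\end{lemma}

\begin{proof}
Take Lipschitz functions $D_n>0$ on $[0,1]^2$ that converge uniformly to $D$; for Lipschitz $A$ one can take $D_n=D+1/n$. Extend $D_n$ and $\varphi$ continuously to all real $s$, as functions independent of $s$ for $s\le0$ and for $s\ge1$. The initial value problem
\[
D_n(s,c)\,s'=\kappa v\bigl(v-\varphi(s,c)\bigr),\qquad s(0)=0,
\]
has a unique solution on $[0,1]$, which depends continuously on $v$. For $v=v_0$ the constant $1$ solves the equation, so $s(1)<1$ by uniqueness. For a large $v=V$, independent of $n$, we have $s'>1$ and so $s(1)>1$. Hence some $v_n\in(v_0,V)$ gives a solution $s_n$ with $s_n(1)=1$.

Since $s_n'>0$ wherever $s_n\notin[0,1]$, the maximum and minimum of $s_n$ lie in $[0,1]$. Condition \eqref{eq:bc} for $s_n$ reduces to $v_n\ge v_0$. By Lemma~\ref{lm:path}, $s_n$ is non-decreasing and $\varphi(s_n(c),c)\le v_n$ on $[0,1]$.

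The derivatives $s_n'$ are uniformly bounded on compact subsets of $(0,1)$, because $D>0$ there. By the Arzel\`a--Ascoli theorem, along a subsequence $v_n\to v\ge v_0$ and $s_n\to s$ locally uniformly on $(0,1)$. Passing to the limit in the integrated equation shows that $s$ solves \eqref{eq:ode}. Being non-decreasing, $s$ extends continuously to $[0,1]$.

It remains to check \eqref{eq:bc}. Let $0\le r<s(0)$, and choose $c_n$ with $s_n(c_n)=r$. For any fixed $c\in(0,1)$ and all large $n$ we have $s_n(c)>r$, and so $c_n<c$. Thus $c_n\to0$ and
\[
\varphi(r,0)=\lim\varphi(s_n(c_n),c_n)\le v.
\]
In the same way, $\varphi(r,1)\le v$ for $s(1)<r\le1$. The values $r=s(0)$ and $r=s(1)$ follow by continuity, or from $v\ge v_0$ if the corresponding interval in \eqref{eq:bc} is a single point.
\end{proof}

\begin{lemma}\label{lm:compare}
Let $s_1,s_2$ be profiles for $(\kappa_1,v_1)$ and $(\kappa_2,v_2)$. If $v_1<v_2$, then $\kappa_1v_1^2>\kappa_2v_2^2$.
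\end{lemma}

\begin{proof}
By \eqref{eq:ends}, $\varphi(s_2(0),0)=\varphi(s_2(1),1)=v_2>v_1$. Condition \eqref{eq:bc} for $s_1$ then forces $s_1(0)<s_2(0)$ and $s_1(1)>s_2(1)$. At the first point where the graphs meet we have $s_1'\ge s_2'$, that is,
\[
\kappa_1v_1^2\Bigl(1-\frac{\varphi}{v_1}\Bigr)\ge\kappa_2v_2^2\Bigl(1-\frac{\varphi}{v_2}\Bigr).
\]
By Lemma~\ref{lm:path}, at this point $s_2\ge s_2(0)>0$ and $0<\varphi\le v_1$. Therefore $0\le1-\varphi/v_1<1-\varphi/v_2$, and the claim follows.
\end{proof}

\begin{lemma}\label{lm:limits}
If $(\kappa,v)$ has a profile, then $v_{\min}\le v\le v_{\max}$. Along such pairs, $v\to v_{\min}$ as $\kappa\to\infty$ and $v\to v_{\max}$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
The path $\Gamma$ meets the line $s=\bar s$, so $v\ge v_{\min}$ by (P3) and Lemma~\ref{lm:path}. Since $s(0)\le s(1)$, \eqref{eq:ends} gives $v\le v_{\max}$.

Let $w>v_{\min}$. By (P3), $\varphi\le w$ on $[0,1]\times I$ for some interval $I\subset(0,1)$ around $\bar c$. Integrating \eqref{eq:ode} over $I$ and using $s'\ge0$, we get
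\[
\kappa v\,(v-w)\,|I|\le\int_I D\,s'\,dc\le\max D.
\]
Hence $\limsup v\le w$ as $\kappa\to\infty$.

Let $w<v_{\max}$. By continuity there are $0\le p<q\le1$ and $\delta\in(0,1/2)$ such that $\varphi>w$ on the segments $\{p\}\times[0,\delta]$ and $\{q\}\times[1-\delta,1]$. If $v\le w$, then $\Gamma$ avoids both segments, so $s(\delta)<p$ and $s(1-\delta)>q$. Consequently,
\[
0<q-p<\int_\delta^{1-\delta}s'\,dc\le\frac{\kappa w^2}{\min_{[0,1]\times[\delta,1-\delta]}D}.
\]
This fails for small $\kappa$. Hence $v>w$ for all small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By Proposition~\ref{prop:reduction} it suffices to consider profiles. Lemma~\ref{lm:exist} gives one for each $\kappa$. By Lemma~\ref{lm:compare}, $v_1<v_2$ implies $\kappa_1>\kappa_2$, so the velocity $v(\kappa)$ is unique and non-increasing. The upper bound in \eqref{eq:modulus} is Lemma~\ref{lm:compare} if $v(\kappa')<v(\kappa)$, and is trivial if the two velocities are equal.

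By \eqref{eq:bc}, \eqref{eq:ends} and (P1), we have $s^+\in[0,m(0)]$ and $s^-\in[m(1),1]$. On these intervals the equations $\varphi(s^+,0)=v$ and $\varphi(s^-,1)=v$ determine $s^\pm$ uniquely. The statements about $v_{\min}$ and $v_{\max}$ follow from (P3) and Lemma~\ref{lm:limits}.
\end{proof}

\section{Discussion and generalizations}\label{sec:discussion}

\subsection{Weaker assumptions on the flow function}

Proposition~\ref{prop:reduction} and Lemmas~\ref{lm:path}--\ref{lm:compare} do not use (F3), and they use (F4) only through (P2). So one may drop the $S$-shape, and allow non-strict signs and $c^*(s)\in[0,1]$ in (F4). An admissible shock compatible by speeds still exists for every $\kappa$, its velocity is unique, and \eqref{eq:modulus} holds. Extensions of this kind are proposed in \cite[Section~6.1]{BEPR}. We do not claim in this generality that $s^\pm$ are unique or that $v$ is non-constant.

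\subsection{Diffusion in place of relaxation}

A second system considered in \cite{BEPR} has $\alpha=a(c)$ and an extra term $\varepsilon_dc_{xx}$ on the right of the second equation of \eqref{eq:diss}. Put $\mu=\varepsilon_d/\varepsilon_c$. The second integrated equation is now $K_1c-va(c)-\mu c_\xi=K_2$. Thus $c_\xi$ has limits at $\pm\infty$, which must vanish, and again $K_2=0$, $K_1=vd_1$. The last equation of \eqref{eq:dyn} is replaced by $\mu c_\xi=-vg(c)$, so we obtain \eqref{eq:ode} with $\kappa=\mu/(d_1v^2)$.

The shocks selected by $\mu$ are therefore those of Theorem~\ref{thm} with $d_1\kappa\,v(\kappa)^2=\mu$. By \eqref{eq:modulus} and the bounds on $v$, the left-hand side is an increasing homeomorphism of $(0,\infty)$. Hence Theorem~\ref{thm}, apart from the upper bound in \eqref{eq:modulus}, holds for this system with $\mu$ in place of $\kappa$.

\subsection{Strict monotonicity}

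Monotonicity in Theorem~\ref{thm} cannot be strict in general, since $v(\kappa)$ may equal $v_{\max}$ for all small $\kappa$ \cite[Lemma~8]{BEPR}. The auxiliary Theorem~2 of \cite{BEPR} shows that there is no other interval of constancy. This can also be read off from \eqref{eq:ode}.

\begin{proposition}
If $\kappa_1<\kappa_2$ and $v(\kappa_1)<v_{\max}$, then $v(\kappa_2)<v(\kappa_1)$.
\end{proposition}

\begin{proof}
Otherwise the corresponding profiles $s_1,s_2$ have the same velocity $v<v_{\max}$ and the same end values $s^\pm$.

First, $s_1'>0$ on $(0,1)$. Indeed, suppose that $s_1'(c_0)=0$ and put $r=s_1(c_0)$. Then $\varphi(r,c_0)=v>v_0$, so $0<r<1$. On the interval given by (P2) we have $v\le\varphi(r,c)$. Hence $0\le s_1'\le L(c)|s_1-r|$ there, with $L$ locally bounded on $(0,1)$. By Gronwall's inequality $s_1\equiv r$ on that interval. So $\varphi(r,\cdot)\equiv v$ on it, contrary to (F4).

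Now let $y=s_2-s_1$. We have
\[
\frac{s_2'}{s_1'}=\frac{\kappa_2}{\kappa_1}\cdot\frac{D(s_1,c)}{D(s_2,c)}\cdot\frac{v-\varphi(s_2,c)}{v-\varphi(s_1,c)},
\]
so $y'>0$ at every zero of $y$ in $(0,1)$. The middle factor tends to $1$ at both endpoints. Since $v<v_{\max}$, we have $s^+<m(0)$ and $s^->m(1)$. By (P1), it follows that $y\le0$ implies $y'>0$ near $c=0$, and that $y\ge0$ implies $y'>0$ near $c=1$. As $y(0)=y(1)=0$, the function $y$ is positive just to the right of $0$ and negative just to the left of $1$. At its first zero in $(0,1)$ we then have $y'\le0$, a contradiction.
\end{proof}

\end{document}
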